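# Optimal Cutoffs and Limits of Decidability for Spatial Families of Hybrid Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study safety properties with exhaustive entry conditions for unbounded families of hybrid automata which observe each other through pointers. Damm, Horbach and Sofronie-Stokkermans proved a polynomial small model property for decoupled linear families with guarded index-positive entry conditions. We show that $n$ components suffice, where $n$ is the largest number of index terms in a clause of the safety condition. This needs neither decoupling, nor linearity, nor restrictions on topology updates. We then allow entry conditions stating that sensors point to the nearest vehicle ahead or behind. If at most $\rho$ vehicles fit into the sensor range, the cutoff is $(n-1)(\rho-1)+1$. Both bounds are optimal, and we determine the complexity of verification for linear families. With unlimited range, unbounded density or two-sided sensors, the problem is undecidable. For car-following dynamics it remains decidable even with unlimited range.

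## 1 Introduction

A controller for an automated car must be safe however many other cars are on the road. A *cutoff* reduces this requirement to finitely many systems, by bounding the number of components in a smallest counterexample.

Damm, Horbach and Sofronie-Stokkermans [DHS] proved such a result for *spatial families of linear hybrid automata* and safety properties with *exhaustive entry conditions*. Their main theorem [DHS, Section 6] makes three assumptions. The family is linear and decoupled (Assumption 1). The entry and safety conditions are guarded index-positive clauses with convex constraints (Assumption 2(1)). The topology updates have a prescribed form (Assumption 3). The resulting bound is quadratic in the number of index terms of the safety condition, and grows with the description of the system.

That theorem does not cover the entry condition used in the experiments of [DHS], which says that sensors point to the nearest car. An extension to such conditions (Assumptions 2(2) and 2(3)) is asserted there without proof.

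Our contributions are the following.

- We obtain the optimal cutoff $n$, independent of the system. Assumptions 1 and 3 are removed, Assumption 2(1) is weakened, and the safety condition may be any universal sentence (Theorem 9).
- We extend the small model property to nearest-vehicle sensors of finite range in traffic of bounded density, with the optimal cutoff $(n-1)(\rho-1)+1$ (Theorem 9).
- We show how to check exhaustiveness without decoupling (Theorem 11, Corollary 13).
- We give matching complexity bounds. For parametric flow bounds, the EXPTIME bound of [DHS] improves to NP (Theorems 12 and 14).
- We prove undecidability if finite range, bounded density, directedness of the sensors or exhaustiveness is dropped. We also show that the extension asserted in [DHS] is false (Theorem 16).
- We decide safety with sensors of unlimited range for a class containing the entry condition and dynamics of the case study in [DHS] (Theorem 20).

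### 1.1 Related work

The closest earlier work is [DHS], from which we take the model, the notion of exhaustiveness and the running example. Its successors [S20, SM25] generate constraints on parameters using the same locality results. We know of no later improvement of its small model theorem. Johnson and Mitra [JM] prove a small model theorem for inductive invariants of networks of rectangular automata.

Cutting a pointer structure down by redirecting pointers to $\mathsf{nil}$ is the idea behind the locality results of [MN, IJS]. Lemma 7 is a version of it. Nearest-vehicle axioms do not survive this operation in general, and Lemma 8 identifies small sets for which they do.

An extension of multi-lane spatial logic is undecidable [LH], and bounding the number of visible cars is used to obtain decidability for such logics in [FHO]. These results concern a different formalism.

Simulating machines by families of processes goes back to [AK], and our stack encoding is of the kind used in [SS]. Theorem 14 guesses a basis of a parametric linear program, as is done for one parameter in [BCLL]. The shortening of steps in Lemma 19 resembles the semantics of continuous one-counter automata [BLMOP].

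### 1.2 Paper Structure

Sections 2 and 3 define the systems and the verification tasks. Section 4 contains the logical tools, and Section 5 derives cutoffs and complexity bounds. Section 6 proves undecidability. Section 7 treats car following, and Section 8 summarizes the results.

## 2 Spatial Families of Hybrid Automata

### 2.1 The language

Fix finite sets $Q$ of modes, $P$ of pointer fields and $X$ of numeric fields. An *index set* is a countable set $I$ of components, possibly finite or empty, with $\mathsf{nil}\notin I$.

A *state* $s$ gives each $i\in I$ a local state $s(i)$, consisting of $\mathsf{mode}(i)\in Q$, values $x(i)\in\mathbb R$ for $x\in X$, and values $p(i)\in I\cup\{\mathsf{nil}\}$ for $p\in P$. We put $p(\mathsf{nil})=\mathsf{nil}$ and $x(\mathsf{nil})=0$, and $\mathsf{nil}$ has no mode. The continuous sensors of [DHS] are terms $x(p(i))$. Stored sensor readings and clocks are members of $X$.

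*Index terms* are built from variables and $\mathsf{nil}$ by pointer fields. Variables range over $I\cup\{\mathsf{nil}\}$. Atoms are index equations $t=t'$, mode tests $\mathsf{mode}(t)=q$, and predicates on the reals applied to terms $x(t)$.

A *clause* is a sentence $\forall\bar i\,\varphi$ with $\varphi$ quantifier-free. A *universal sentence* is a finite conjunction of clauses. Its *width* is the largest number of distinct index terms other than $\mathsf{nil}$, subterms included, in one of its clauses.

**Definition 1 (Guarded clause).** A clause is *guarded* if it has the form
$$\forall\bar i\ \Big(\bigvee_{t\in T}t=\mathsf{nil}\ \vee\ \varphi\Big),$$
where $\varphi$ is in negation normal form and $T$ contains

- every term to which a field or $\mathsf{mode}$ is applied in the clause, and
- both sides of every negated index equation.

The guarded index-positive clauses of [DHS] are a special case.

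### 2.2 Component systems and runs

Each mode $q$ has an invariant $\mathsf{Inv}_q(i)$ and a flow condition $\mathsf{flow}_q(i)$. Both are conjunctions of bodies of guarded clauses in the variable $i$, and the flow condition may mention derivatives $\dot x$. A state is *admissible* if every component satisfies the invariant of its mode.

A *flow* of length $\tau\ge0$ is a family $(s_t)_{0\le t\le\tau}$ of admissible states with constant modes and pointers. Its numeric values are continuous in $t$. On $(0,\tau)$ they are differentiable and satisfy the flow conditions.

A family also has initial states and *discrete steps*, which model jumps and topology updates. Unless stated otherwise, discrete steps form an arbitrary relation between states on the same index set. As in [DHS], a *run* is a sequence of admissible states which starts in an initial state and proceeds by flows and discrete steps, with no two consecutive flows.

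The family is *linear* if each conjunct of $\mathsf{Inv}_q$ and $\mathsf{flow}_q$ is a disjunction of index equations and at most one linear inequality. In flow conditions, this inequality must be non-strict and mention only derivatives. For linear families, all numeric atoms in all formulae are linear with rational coefficients.

### 2.3 Sensors

Fix a field $\mathsf{pos}\in X$ and a *range* $R\in(0,\infty]$.

**Definition 2 (Directed sensor).** A *directed sensor* is a field $p\in P$ with a direction $\sigma_p\in\{1,-1\}$ and a quantifier-free formula $\psi_p(i,j)$ without pointer fields. We call $j$ a *candidate* for $i$ if
$$\mathsf{Cand}_p(i,j):\quad j\ne\mathsf{nil}\ \wedge\ \psi_p(i,j)\ \wedge\ 0<\sigma_p\big(\mathsf{pos}(j)-\mathsf{pos}(i)\big)\le R.$$
The clause $\mathsf{Near}_p$ says that for all $i\ne\mathsf{nil}$ and all $j$,
$$\big(p(i)=\mathsf{nil}\vee\mathsf{Cand}_p(i,p(i))\big)\ \wedge\ \big(\mathsf{Cand}_p(i,j)\to p(i)\ne\mathsf{nil}\wedge\sigma_p\mathsf{pos}(p(i))\le\sigma_p\mathsf{pos}(j)\big).$$

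Thus $p(i)$ is a nearest candidate, or $\mathsf{nil}$ if there is none. This clause is not guarded.

**Example 3.** In the highway model of [DHS], $X=\{\mathsf{pos},\mathsf{lane}\}$ and there are two lanes. The fields $\mathsf{front}$, $\mathsf{back}$, $\mathsf{sidefront}$ and $\mathsf{sideback}$ are directed sensors with $R=\infty$, where $\psi_p$ selects the same or the other lane.

In mode $\mathsf{Appr}$, a car has speed in $[0,100]$, is at least as fast as its front car, and keeps a gap of at least $d$. In mode $\mathsf{Rec}$, it has non-negative speed, is at most as fast as its front car, and keeps a gap of at most $D$. The entry condition says that the sensors are correct and that cars on one lane are more than $d'>0$ apart.

## 3 Verification Tasks

We consider properties $\Phi_{\sf entry}\to\Box\Phi_{\sf safe}$, where both formulae are universal sentences. The property *holds on* $I$ if $\Phi_{\sf safe}$ is true throughout every run on $I$ whose first state satisfies $\Phi_{\sf entry}$. Following [DHS, Section 8.1], it *holds* if it holds on every index set.

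An *entry state* is an admissible state satisfying $\Phi_{\sf entry}$. A state is *globally mode reachable* (GMR) if it is the end of a flow, possibly of length 0, from an entry state.

**Definition 4 (Exhaustive entry condition).** $\Phi_{\sf entry}$ is *exhaustive* if

1. every entry state is initial, and
2. every discrete step from a GMR state ends in a state satisfying $\Phi_{\sf entry}$.

This is the weaker of the two notions in [DHS], called GMR-exhaustive there. As in the tests of [DHS, Section 3.2.3], the target state in (2) is not assumed to be admissible.

**Lemma 5.** *If $\Phi_{\sf entry}$ is exhaustive, the property holds on $I$ iff every GMR state on $I$ satisfies $\Phi_{\sf safe}$.*

*Proof.* By (1), each GMR state lies on a run starting in an entry state. Conversely, consider such a run. By induction and (2), every discrete step in it ends in an entry state, so every flow in it starts in one. Hence all states met during the run are GMR. □

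We write **Unsafe** for the problem of deciding whether some GMR state violates $\Phi_{\sf safe}$.

A state is *$\rho$-sparse* if every closed interval of length $R$ contains the positions of at most $\rho$ components. We use one of two assumptions.

- **(H1)** $\Phi_{\sf entry}$ is a conjunction of guarded clauses.
- **(H2)** $\Phi_{\sf entry}$ is a conjunction of guarded clauses and clauses $\mathsf{Near}_p$, the range $R$ is finite, and all entry states are $\rho$-sparse for a given $\rho\ge2$.

For $n\ge1$ put
$$N(n)=\begin{cases}n&\text{under (H1)},\\ (n-1)(\rho-1)+1&\text{under (H2)}.\end{cases}$$
We write $\mathsf{Sep}$ for the guarded clause saying that distinct components are at distance at least 1.

## 4 Automated Reasoning

### 4.1 Arithmetic

We use the following known results.

- **(F1)** Satisfiability of existential formulae of linear arithmetic is in NP, over the reals [So] and with both real and integer variables [BGLZ, Section 3].
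- **(F2)** A solvable system of strict and non-strict rational linear inequalities has a rational solution whose size is polynomial in the number of variables and the largest size of one inequality. A non-empty polyhedron $Az\le b$ contains a *basic solution*, obtained by choosing a nonsingular square submatrix (possibly empty), setting the other variables to 0, and solving the chosen rows with equality [Sch, Chapters 8 and 10].
- **(F3)** The existential theory of the reals is in PSPACE [C], and in P for a fixed number of variables [R]. Solvability of systems of equations $a=1$, $a+b=c$, $ab=c$ is complete for the corresponding class $\exists\mathbb R$ (see [SŠ]).

The next lemma is standard, cf. [DHS, Section 3.2.2].

**Lemma 6.** *Let $s,s'$ be states of a linear family with the same modes and pointers, and let $\tau>0$. There is a flow of length $\tau$ from $s$ to $s'$ iff both states are admissible and the quotients $(x'(i)-x(i))/\tau$ satisfy the flow conditions.*

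*Proof.* Index equations keep their truth values during a flow. For necessity, apply the mean value theorem to the linear combination constrained by each applicable flow inequality. For sufficiency, interpolate linearly and use convexity of the invariants. □

### 4.2 Restricting states

A state $s'$ *agrees with $s$ on $A$* if both have the same modes and numeric values on $A$, and $p(a)$ has the same value in both whenever $a\in A$ and its value in $s$ lies in $A\cup\{\mathsf{nil}\}$. By induction on terms:

> $(*)$ If $s'$ agrees with $s$ on $A$, and all index terms of a quantifier-free formula have values in $A\cup\{\mathsf{nil}\}$ in $s$, then these terms and the formula have the same values in $s'$.

If a valuation falsifies a clause, its *support* is the set of non-nil values of the index terms of that clause. The size of the support is at most the width.

For $B\subseteq I$, let $\pi$ fix $B$ and send everything else to $\mathsf{nil}$. The *restriction* $s|B$ has index set $B$, the modes and numeric values of $s$, and pointers $\pi(p(i))$. It agrees with $s$ on every subset of $B$.

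**Lemma 7.** *A guarded clause true in $s$ is true in $s|B$.*

*Proof.* Fix a valuation in $B\cup\{\mathsf{nil}\}$. By induction, the value of a term in $s|B$ is either $\mathsf{nil}$ or its value in $s$. We may assume that no term of $T$ is $\mathsf{nil}$ in $s|B$. These terms then have the same values in $s$, so $\varphi$ holds in $s$.

Numeric atoms, mode tests and negated equations involve only index terms from $T$, so their truth values are unchanged. Every index term of the clause is a variable, $\mathsf{nil}$, or $p(t)$ with $t\in T$. Its value in $s|B$ is therefore the image under $\pi$ of its value in $s$. Hence true equations remain true, and so does $\varphi$. □

**Lemma 8 (Localization).** *Assume (H1) or (H2). Let $s$ be a GMR state and $A$ a set of at most $n$ components. There is $B\supseteq A$ with $|B|\le N(n)$ such that $s|B$ is GMR. If $s$ is an entry state, $B$ can be chosen so that $s|B$ is one.*

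*Proof.* Take a flow from an entry state $s_0$ to $s$, of length 0 if $s$ is an entry state. Its restriction to any $B$ is a flow: apply Lemma 7 at each time, treating derivatives as further numeric fields. The guarded clauses of $\Phi_{\sf entry}$ hold in $s_0|B$. Under (H1), or if $A$ is empty, take $B=A$.

Under (H2) we must also preserve $\mathsf{Near}_p$. All positions below refer to $s_0$. List $A$ as $a_1,\dots,a_m$ with positions $z_1\le\dots\le z_m$. Call $[z_l,z_{l+1}]$ *short* if $0<z_{l+1}-z_l\le R$. Let $Z$ be the union of the short intervals, and put
$$B=A\cup\{k\in I:\mathsf{pos}(k)\in Z\}.$$

*Size.* Start with $a_1$ and add elements for $l=1,\dots,m-1$. If $[z_l,z_{l+1}]$ is short, it contains at most $\rho$ components, and $a_l$ has already been counted. Otherwise we add only $a_{l+1}$. Hence $|B|\le1+(m-1)(\rho-1)$.

*Sensors.* Let $i\in B$. Since $\psi_p$ has no pointer fields, the candidates for $i$ in $s_0|B$ are its candidates in $s_0$ which lie in $B$. So there is nothing to prove if $p(i)\in B\cup\{\mathsf{nil}\}$.

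Otherwise let $k=p(i)\in I\setminus B$. We must show that $i$ has no candidate $j\in B$. Suppose it has one, and by symmetry let $\sigma_p=1$. Then
$$z_1\le\mathsf{pos}(i)<\mathsf{pos}(k)\le\mathsf{pos}(j)\le z_m,\qquad \mathsf{pos}(j)-\mathsf{pos}(i)\le R.$$
An open interval $(z_l,z_{l+1})$ longer than $R$ contains no position of $B$. If it met $[\mathsf{pos}(i),\mathsf{pos}(j)]$, it would therefore be contained in that interval, which its length forbids. So $Z$ contains all but finitely many points of this non-degenerate interval. As $Z$ is closed, it contains them all. Thus $k\in B$, a contradiction. □

## 5 Verification: Cutoffs and Complexity

### 5.1 An optimal small model property

**Theorem 9 (Small model property).** *Assume (H1) or (H2), and let $\Phi_{\sf safe}$ be any universal sentence of width at most $n$.*

1. *If some GMR state violates $\Phi_{\sf safe}$, then one with at most $N(n)$ components does.*
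2. *If $\Phi_{\sf entry}$ is exhaustive, then $\Phi_{\sf entry}\to\Box\Phi_{\sf safe}$ holds iff it holds on all index sets of size at most $N(n)$.*
3. *For every $n\ge1$ and $\rho\ge2$, both bounds are attained by linear families with exhaustive entry conditions.*

*Proof.* For (1), apply Lemma 8 to the support of a violation and use $(*)$. Statement (2) follows by Lemma 5.

For (3), take one mode with all derivatives 0, no discrete steps, and all states initial. Under (H1), let $\Phi_{\sf entry}$ be true and let $\Phi_{\sf safe}$ forbid $n$ distinct components.

Under (H2), take $R=\rho-1$ and one forward sensor $\mathsf{front}$ with $\psi$ true. Let $\Phi_{\sf entry}$ consist of $\mathsf{Sep}$, $\mathsf{Near}_{\sf front}$ and
$$\forall i\,\big(i=\mathsf{nil}\vee\mathsf{front}(i)=\mathsf{nil}\vee\mathsf{pos}(\mathsf{front}(i))=\mathsf{pos}(i)+1\big).$$
Entry states are $\rho$-sparse. Let $\Phi_{\sf safe}$ forbid components $i_1,\dots,i_n$ with $\mathsf{pos}(i_{l+1})=\mathsf{pos}(i_l)+R$ for all $l<n$. The entry state with components at $0,1,\dots,(n-1)R$ violates it.

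In any violating GMR state, a component at a position $z\in[\mathsf{pos}(i_l),\mathsf{pos}(i_{l+1}))$ has the candidate $i_{l+1}$. There is therefore a component at $z+1$. This forces at least $(n-1)R+1$ components. □

**Example 10.** Give the sensors of Example 3 a finite range $R$. Then (H2) holds with $\rho=2(\lfloor R/d'\rfloor+1)$. Collision freedom has width 2, so $\rho$ cars suffice. This remains true with non-linear dynamics.

### 5.2 Jumps and topology updates

To check exhaustiveness we need a syntax for discrete steps. An *elementary step* is given by a formula
$$U(i,\bar c,\xi)=\exists\bar k\,\forall\bar l\ \varphi .$$
Here $\bar c,\bar k,\bar l$ are index variables and $\xi$ is a tuple of variables for a local state. The formula $\varphi$ is quantifier-free and applies no pointer field to $\bar l$. The step leads from $s$ to $s'$ if, for some $\bar c$, the formula $U(i,\bar c,s'(i))$ holds in $s$ for every component $i$.

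We require *totality*: in every finite state, for every component $i$ and every $\bar c$, some $\xi$ satisfies $U$. Let $w$ bound the number of index terms of $U$ other than $\mathsf{nil}$ and $\bar l$, always counting $i$, $\bar c$ and the index variables of $\xi$.

Parallel jumps are elementary steps, whether or not the family is decoupled: $U$ says that $i$ stays unchanged or takes an enabled mode switch. Total quantifier-free update rules and the closest-car updates of [DHS] are elementary as well.

**Theorem 11.** *Assume (H1) or (H2), and let $\Psi$ be a universal sentence of width at most $n$. Suppose that one of the following holds.*

- *(a) The discrete steps are given by finitely many elementary steps. Put $n'=nw$.*
- *(b) They are given by finitely many sequences of at most $h$ elementary steps. These steps preserve $\mathsf{pos}$, their variables $\bar l$ range only over components within distance $R<\infty$ of $i$, and all GMR states are $\rho$-sparse. Put $n'=n(w+2\rho)^h$.*

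*If a discrete step from a GMR state ends in a state violating $\Psi$, then this happens on an index set of size at most $N(n')$.*

Case (b) covers parallel lane changes preceded and followed by a refresh of all sensors.

*Proof.* Let $s_0,\dots,s_m$ be the states along the step, and let $A_m$ be the support of a violation in $s_m$. If $A_m$ is empty, the empty index set suffices.

Otherwise define $A_{r-1}\supseteq A_r$ backwards. For each $i\in A_r$, choose witnesses $\bar k$ for the $r$-th step. Put into $A_{r-1}$ the non-nil values in $s_{r-1}$ of the terms counted by $w$. In case (b), also add the at most $2\rho$ components within distance $R$ of $i$. Then $|A_0|\le n'$. Lemma 8 gives $B\supseteq A_0$ of size at most $N(n')$ such that $t_0=s_0|B$ is GMR.

We construct states $t_r$ on $B$ such that $t_r$ agrees with $s_r$ on $A_r$. Suppose $t_{r-1}$ is given and $i\in A_r$. By $(*)$, the terms counted by $w$ have the same values in $t_{r-1}$ as in $s_{r-1}$.

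Each possible value of $\bar l$ in $t_{r-1}$ is also possible in $s_{r-1}$, with the same modes and numeric values. In case (a), this is because $t_0$ is a restriction of $s_0$. In case (b), positions never change, so these components lie in $A_{r-1}$. Hence $U(i,\bar c,s_r(i))$ holds in $t_{r-1}$.

Put $t_r(i)=s_r(i)$ for $i\in A_r$; its pointers lie in $A_{r-1}\cup\{\mathsf{nil}\}$. Choose the other local states by totality. By $(*)$, the final state $t_m$ violates $\Psi$. □

### 5.3 Decidability, complexity

Let $v$ be the largest number of variables in a clause of $\Phi_{\sf entry}$. Under (H2), $\rho$ is part of the input. The NP bound of [DHS] treats $v$ as a constant.

**Theorem 12.** *For linear families:*

1. *Under (H1), or under (H2) with $\rho$ in unary, Unsafe is NP-complete for each fixed $v\ge2$, and $\Sigma_2^p$-complete for unbounded $v$.*
2. *Under (H2) with $\rho$ in binary, Unsafe is NEXPTIME-complete. Hardness holds for $v=2$.*

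*Proof.* Guess at most $N=N(n)$ components, their modes and pointers, and a clause of $\Phi_{\sf safe}$ with a valuation. Instantiate $\Phi_{\sf entry}$, using at most $(N+1)^v$ instances per clause. Express the flow by Lemma 6, multiplying through by $\tau$ and adding the case $\tau=0$. Finally, negate the chosen instance of $\Phi_{\sf safe}$ at the end of the flow.

All index equations and mode tests can be evaluated. What remains is a quantifier-free linear formula $F$ in at most $2|X|N+1$ real variables. By Theorem 9, the answer is yes iff $F$ is satisfiable for some guess. Now (F1) gives the NP and NEXPTIME upper bounds.

If $N$ is polynomial and $v$ is unbounded, $F$ may be exponentially long. It still has polynomially many variables and atoms of polynomial size. By (F2), we can guess a solution of polynomial size and check the instances universally. This gives $\Sigma_2^p$.

For hardness in (1), take a quantified Boolean formula $\exists\bar a\,\forall\bar b\,\chi$. Obtain $\chi'$ by replacing $a_k$ with $x_k(i)>0$ and $b_l$ with $j_l=i$. Let all derivatives be 0, and put
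$$\Phi_{\sf entry}=\forall i,\bar j\ \Big(i=\mathsf{nil}\vee\bigvee_l j_l=\mathsf{nil}\vee\chi'\Big).$$
An entry state with at least two components exists iff the Boolean formula is true. Let $\Phi_{\sf safe}$ forbid two distinct components. This proves $\Sigma_2^p$-hardness, and NP-hardness when $\bar b$ is empty. For (H2), add $\mathsf{Sep}$ and take $R=1$, $\rho=2$.

Hardness in (2) is Corollary 17 below. □

The hard instances can be taken with no discrete steps and all states initial, so their entry conditions are exhaustive.

**Corollary 13.** *For linear families satisfying the hypotheses of Theorem 11, with initial states defined by a universal sentence, exhaustiveness is decidable. Its failure is in NP if $v$, $h$ and the length of $\bar l$ are fixed and $\rho$ is in unary.*

*Proof.* Lemma 8 bounds the size of an entry state which is not initial. Theorem 11 with $\Psi=\Phi_{\sf entry}$ bounds the size of a violation of the second condition of Definition 4. Proceed as in Theorem 12, with a copy of the variables for each intermediate state. Guess the intermediate modes and pointers and the values of $\bar c$ and $\bar k$, and instantiate $\bar l$. □

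The sparsity hypothesis in Theorem 11(b) is a clause of width $\rho+1$. It can itself be checked by Theorem 12.

**Parametric Verification.** Let real parameters, subject to linear constraints, occur as bounds or as coefficients of fields and derivatives. Unsafe now asks for a violation under some permitted parameter values. Under (H2), the same $\rho$ must work for all of them.

**Theorem 14 (Parametric systems).** *Fix $v\ge2$, and assume (H1), or (H2) with $\rho$ in unary. For linear families, Unsafe is NP-complete if the number of parameters used as coefficients is fixed. Any number of parameters may occur as bounds, including bounds of flows. Without this restriction, Unsafe is $\exists\mathbb R$-complete, hence in PSPACE.*

*Proof.* The cutoff does not depend on the parameters. The formula $F$ from Theorem 12, together with the parameter constraints, gives membership in $\exists\mathbb R$.

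For hardness, use the equations of (F3) and make every unknown a parameter. Express $ab=c$ by the entry clause $\forall i\,(i=\mathsf{nil}\vee(x(i)=b\wedge a\,x(i)=c))$ with a new field $x$. Let $\Phi_{\sf safe}$ be $\forall i\,(i=\mathsf{nil})$.

For the NP bound, guess inequalities, one for each inequality of $F$ or its negation, which make $F$ true. Replace each strict inequality $\alpha<\beta$ by $\alpha+\varepsilon\le\beta$, with one new variable $\varepsilon>0$. Let $\theta$ consist of $\tau$, $\varepsilon$ and the coefficient parameters. In the remaining variables $z$, the system has the form
$$A(\theta)z\le b(\theta),$$
with entries which are polynomials of degree at most 2.

Guess the submatrix defining a basic solution as in (F2). Cramer's rule gives $z=Y(\theta)/\Delta(\theta)$. Since $\theta$ has fixed length, these polynomials have polynomial size and can be computed in polynomial time by interpolation. It remains to decide
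$$\exists\theta\ \big(\varepsilon>0\ \wedge\ \Delta\ne0\ \wedge\ \Delta\,AY\le\Delta^2b\big),$$
which takes polynomial time by (F3). NP-hardness follows from Theorem 12. □

## 6 Limits of Decidability

### 6.1 Computations in flows

We use machines with two binary stacks, both initially $000\dots$. An instruction changes the control state and either pushes a bit or pops a specified bit. Control states are numbers. No instruction enters the initial state $\kappa_0$ or leaves the accepting state $\kappa_a\ne\kappa_0$. Such machines simulate Turing machines with polynomial overhead.

Encode a stack $a_1a_2\dots$ by $y=\sum_k2a_k3^{-k}$. Pushing $a$ maps $y$ to $(y+2a)/3$. Popping $a$ is enabled iff $2a\le3y\le2a+1$, and maps $y$ to $3y-2a$.

For a machine $M$, define a linear family $S_M$ with one pointer field $\mathsf{front}$ and numeric fields $\mathsf{pos},\mathsf{mark},z,y_1,y_2$. All invariants are true, all states are initial, and there are no discrete steps. Positions are constant. Write $\gamma(i)=(\dot z(i),\dot y_1(i),\dot y_2(i))$.

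- Each instruction is a mode. Its flow condition says that the instruction is enabled in the configuration $\gamma(i)$ and, unless $\mathsf{front}(i)=\mathsf{nil}$, that its result is $\gamma(\mathsf{front}(i))$.
- Instructions leaving $\kappa_0$ are *start modes*. They also require $\gamma(i)=(\kappa_0,0,0)$.
- One further mode $\mathsf{acc}$ requires $\dot z(i)=\kappa_a$.
- The derivative of $\mathsf{mark}$ is $1$ in start modes, $-1$ in $\mathsf{acc}$, and $0$ otherwise.

Every entry condition in this section includes $\forall i\,(i=\mathsf{nil}\vee\mathsf{mark}(i)=0)$. Thus $\mathsf{mark}(i)>0$ means that time has passed and $i$ is in a start mode. Likewise, $\mathsf{mark}(i)<0$ means that time has passed and $i$ is in $\mathsf{acc}$.

**Lemma 15.**

1. *Let $M$ have an accepting computation of length $\ell$. Take components $0,\dots,\ell$ with $\mathsf{front}(k)=k+1$ for $k<\ell$, arbitrary positions and arbitrary $\mathsf{front}(\ell)$. For suitable modes, with $0$ in a start mode and $\ell$ in $\mathsf{acc}$, they admit a flow of length 1.*
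2. *In a flow of positive length, let $i_0$ be in a start mode and put $i_{k+1}=\mathsf{front}(i_k)$. Suppose $i_0,\dots,i_\ell$ are non-nil and none of $i_0,\dots,i_{\ell-1}$ is in $\mathsf{acc}$. Then $M$ has a computation of length $\ell$, which is accepting if $i_\ell$ is in $\mathsf{acc}$.*

*Proof.* For (1), let $\gamma(k)$ be the $k$-th configuration, and for $k<\ell$ let the mode of $k$ be the instruction executed there. For (2), fix an interior time of the flow. By induction, $\gamma(i_0),\dots,\gamma(i_\ell)$ are successive configurations, starting with the initial one. □

### 6.2 Undecidability

**Theorem 16.** *Safety is undecidable for linear families with one pointer field, five numeric fields and no mode switches, in each of the following settings.*

- *(a) (H2) with $R=\infty$, and with $\mathsf{Sep}$ in place of sparsity.*
- *(b) (H2) without sparsity.*
- *(c) (H2) with a two-sided sensor, which points to a nearest other component within range in either direction.*
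- *(d) Assumptions 1, 2(2) and 3 of [DHS], and likewise with 2(3) in place of 2(2).*
- *(e) Assumptions 1, 2(1) and 3 of [DHS] without exhaustiveness, even for runs with one update and one flow.*

*In (a)–(d), the entry condition is exhaustive and there is no computable cutoff.*

*Proof.* Let $M$ be deterministic, and say that it *rejects* if it gets stuck outside $\kappa_a$. In each case we construct a property which fails on a finite index set if $M$ accepts, and holds on all index sets if $M$ rejects. Accepting and rejecting machines are recursively inseparable, so this proves undecidability. It also excludes a computable cutoff in (a)–(d), since safety on a given finite index set is then decidable by Lemma 6.

By Lemma 15(2), if $M$ rejects, every chain $i_0,i_1,\dots$ as in that lemma reaches $\mathsf{nil}$ without meeting $\mathsf{acc}$. We show that a violation makes this impossible.

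*(a), (b).* Let $\mathsf{front}$ be a forward sensor with $\psi$ true, and put $\mathsf{Near}_{\sf front}$ into $\Phi_{\sf entry}$. In (a), add $\mathsf{Sep}$. In (b), take $R=1$ and require only that distinct components have distinct positions. Let $\Phi_{\sf safe}$ forbid
$$\mathsf{mark}(i)>0\ \wedge\ \mathsf{mark}(j)<0\ \wedge\ 0<\mathsf{pos}(j)-\mathsf{pos}(i)\le R.$$
If $M$ accepts, use Lemma 15(1) with $\mathsf{front}(\ell)=\mathsf{nil}$. Place component $k$ at position $k$ in (a), and at $k/\ell$ in (b).

Given a violation, start the chain at $i$. As long as the chain has not met $j$, the component $j$ is a candidate for its current element. The next element is therefore non-nil, and is either $j$ or lies strictly behind $j$. So the chain cannot reach $\mathsf{nil}$ before $j$, which is in $\mathsf{acc}$.

*(c).* Take $R=2$ and $\mathsf{Sep}$, so that $\rho=3$. Let $\mathsf{front}$ be the two-sided sensor, and forbid $\mathsf{mark}(i)>0\wedge\mathsf{front}(i)\ne\mathsf{nil}$. If $M$ accepts, place $0,\dots,\ell$ with strictly decreasing gaps in $[1,2]$. Then $\mathsf{front}(k)=k+1$ for $k<\ell$, and Lemma 15(1) applies.

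Given a violation, $i_1\ne\mathsf{nil}$. Whenever $i_{k+1}\ne\mathsf{nil}$, the component $i_k$ is within its range, so $i_{k+2}\ne\mathsf{nil}$. The chain never reaches $\mathsf{nil}$.

*(d).* Take the entry condition
$$\forall i\,(i\ne\mathsf{nil}\to\mathsf{front}(i)\ne\mathsf{nil})\ \wedge\ \forall i\,(i\ne\mathsf{nil}\to\mathsf{mark}(i)=0).$$
Both conjuncts have the form $\forall i\,(i\neq\mathsf{nil}\to F(f(i),i))$, where $F(y,i)$ is quantifier-free, contains no field, and has a solution $y$ whenever $i\ne\mathsf{nil}$. They thus satisfy Assumption 2(2) of [DHS], and also 2(3) with two identical branches.

Let $\Phi_{\sf safe}$ be $\forall i\,(i=\mathsf{nil}\vee\mathsf{mark}(i)\le0)$. If $M$ accepts, use Lemma 15(1) with $\mathsf{front}(\ell)=\ell$. Conversely, a violation yields a chain, and no chain reaches $\mathsf{nil}$.

*(e).* Require $\mathsf{front}(i)=\mathsf{nil}$ at entry, and forbid $\mathsf{mark}(i)>0\wedge\mathsf{front}(i)\ne\mathsf{nil}$. Add one global topology update: for all components $i$,
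$$\mathsf{mark}(i)=0\to\mathsf{front}'(i)\ne\mathsf{nil},\qquad \mathsf{mark}(i)\ne0\to\mathsf{front}'(i)=\mathsf{nil}.$$
If $M$ accepts, one update creates the pointers used in (d), and one flow produces a violation.

Conversely, let $i$ witness a violation in some run. Then $\mathsf{mark}(i)$ equals the elapsed time. Since $\mathsf{front}(i)\ne\mathsf{nil}$, there was an update, and the last one took place at time 0. It made every pointer non-nil and was followed by a flow of positive length. In that flow, the chain from $i$ never reaches $\mathsf{nil}$. □

Case (d) refutes the assertion in [DHS, final remark of Section 6.2 and Section 8.1] that decidability and the small model property extend to Assumptions 2(2) and 2(3).

**Corollary 17.** *Under (H2) with $\rho$ in binary, Unsafe is NEXPTIME-hard for $v=2$.*

*Proof.* It is NEXPTIME-hard to decide whether a nondeterministic machine $M$ accepts within $2^r$ steps, with $r$ in unary. Use the construction of (a) with $R=2^r$ and $\rho=R+1$. By $\mathsf{Sep}$, the chain in a violation reaches $j$ within $R$ steps. So by Lemma 15, a violation exists iff $M$ accepts within $R$ steps. □

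## 7 Car Following with Unlimited Range

By Theorem 16(a), unlimited range requires further restrictions. We give a decidable class which contains Example 3. Write $\mathsf{gap}(i)=\mathsf{pos}(\mathsf{front}(i))-\mathsf{pos}(i)$.

**Definition 18 (Car-following family).** Let $X=\{\mathsf{pos},\mathsf{lane}\}$, with lanes $1,\dots,L$. Every $p\in P$ is a directed sensor with $R=\infty$. The formula $\psi_p(i,j)$ says $\mathsf{lane}(j)=\lambda_p(\mathsf{lane}(i))$, for a map $\lambda_p$ on lanes given by a table. The sensor $\mathsf{front}$ looks forward on the same lane.

- $\Phi_{\sf entry}$ consists of all clauses $\mathsf{Near}_p$ and the following requirements: lanes lie in $\{1,\dots,L\}$, cars on one lane have distinct positions, and $\mathsf{gap}(i)\in J$.
- $\mathsf{Inv}_q(i)$ requires $\mathsf{gap}(i)\in J_q$.
- $\mathsf{flow}_q(i)$ keeps the lane constant, and requires the speed of $i$ to lie in $V_q$ and the derivative of $\mathsf{gap}(i)$ to lie in $C_q$.

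Conditions on $\mathsf{gap}(i)$ apply only if $\mathsf{front}(i)\ne\mathsf{nil}$. The sets $J,J_q,V_q$ are intervals with rational or infinite endpoints, $V_q$ is closed, and $\inf J>0$. Each $C_q$ is one of $\mathbb R$, $[0,\infty)$, $(-\infty,0]$, $\{0\}$.

Example 3 is obtained with $J=(d',\infty)$ and the following data.

| $q$ | $J_q$ | $V_q$ | $C_q$ |
|---|---|---|---|
| $\mathsf{Appr}$ | $[d,\infty)$ | $[0,100]$ | $(-\infty,0]$ |
| $\mathsf{Rec}$ | $(-\infty,D]$ | $[0,\infty)$ | $[0,\infty)$ |

This class has no polynomial cutoff. With $J=\{1\}$ and speed 0, two cars at distance $2^r$ on one lane require $2^r+1$ cars. We show instead that counterexamples can be compressed.

### 7.1 Convoys

Fix a duration $\tau\ge0$. Put $W_q=\tau V_q$ if $\tau>0$, and $W_q=\{0\}$ if $\tau=0$. Let
$$K_q=\{(g,e): g\in J\cap J_q,\ \ g+e\in J_q,\ \ e\in C_q\}.$$
This set is convex. If it contains $(g,e)$, it contains $(g,e')$ for all $e'$ between $0$ and $e$.

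A *convoy* consists of cars $(q_k,g_k)$, for $0\le k<m$, and *displacements* $u_0,\dots,u_m$. Writing $e_k=u_{k+1}-u_k$, we require
$$u_k\in W_{q_k},\qquad(g_k,e_k)\in K_{q_k}\qquad(0\le k<m).$$
Here $g_k$ is the gap of car $k$ at entry, and $u_k$ is the distance it travels.

By Lemma 6, the two ends of a flow from a finite entry state are described, on each non-empty lane, by the rearmost position, a convoy, and a mode $q$ for the foremost car with $u_m\in W_q$. Conversely, every such description gives a flow from an entry state, whose pointers are determined by the positions and lanes.

The *effect* of a convoy is $(u_0,u_m,\sum_k g_k)$. A *block* is either a single car, or a convoy in which $q_k=q$, $g_k$ and $e_k$ do not depend on $k$ and $u_m\in W_q$.

**Lemma 19.** *Every convoy has the same effect as a concatenation of $O(|Q|^4)$ blocks.*

*Proof.* *Step 1: minimal pieces.* Cut the convoy immediately before the first car of each mode. This gives at most $|Q|$ pieces. Replace each piece by a shortest convoy with the same first and last displacement whose cars form a submultiset of the cars of the piece.

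Reinsert each omitted car $(q,g)$, with $e=0$, at the cut made for $q$. This is allowed, because the displacement at that cut lies in $W_q$ and $(g,0)\in K_q$. The total effect is unchanged. The reinserted cars form at most $|Q|$ stretches of constant displacement.

*Step 2: few turns.* Consider a shortest piece, with displacements $u_0,\dots,u_m$. No $e_k$ is 0, since that car could be deleted.

Moreover, each $u_l$ with $l\ge2$ lies outside the convex hull of $u_0,\dots,u_{l-1}$. Otherwise it lies between $u_k$ and $u_{k+1}$ for some $k\le l-2$. We could then shrink $e_k$ to $u_l-u_k$ and delete cars $k+1,\dots,l-1$. So every displacement after the first is a new strict maximum or minimum.

Call car $k$ a *downward turn* if $e_{k-1}>0>e_k$. Suppose $k<l$ are downward turns with the same mode $q$. Then $u_{l+1}<u_k<u_l$ and $u_k\in W_q$. We can delete cars $k,\dots,l-1$, give car $l$ the displacement $u_k$, and shrink $e_l$ to $u_{l+1}-u_k$. This contradicts minimality.

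Hence there are at most $|Q|$ downward turns, and symmetrically at most $|Q|$ upward turns. The whole convoy now consists of $O(|Q|^2)$ stretches with monotone displacements.

*Step 3: averaging.* In a monotone stretch, make the first and last car of each mode single blocks. The other cars form at most $2|Q|$ maximal groups of consecutive cars.

Let cars $a,\dots,b-1$ be such a group, and let $q$ be a mode occurring in it. The stretch has cars of mode $q$ both before and after the group. By monotonicity, the interval $W_q$ contains every value between $u_a$ and $u_b$.

Sort the group by mode, each car keeping its pair $(g,e)$. Then replace the pairs of each mode by their average, which lies in $K_q$ by convexity. No two $e_k$ have opposite signs, so all displacements stay between $u_a$ and $u_b$. The group becomes at most $|Q|$ blocks with the same effect. Each stretch thus contributes $O(|Q|^2)$ blocks. □

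### 7.2 The decision procedure

**Theorem 20.** *For car-following families and arbitrary linear universal sentences $\Phi_{\sf safe}$, Unsafe is NP-complete.*

*Proof.* Consider a flow from an entry state to a violation with support $A$. At entry, cars on one lane are at least $\inf J$ apart, so only finitely many lie between any two of them. Let $A'$ consist of $A$ and the immediate neighbours of its elements on their lanes.

On each lane, keep only the cars from the rearmost to the foremost element of $A'$. Whenever two consecutive elements of $A'$ are not immediate neighbours, replace the convoy leading from one to the other by the blocks of Lemma 19. Neither of these two elements is in $A$. Recompute the pointers from the entry positions.

The positions and displacements of $A'$ and the modes of $A$ are unchanged. Let $a\in A$. If $p(a)=b\in A$ before the change, this still holds, because the lane neighbours of $b$ have kept their positions. If $p(a)=\mathsf{nil}$, this also still holds, because every new car lies between two old cars of its lane. By $(*)$, the violation persists.

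So if there is a violation, there is one with $O(n|Q|^4)$ blocks, where $n$ is the width of $\Phi_{\sf safe}$. Call a car *explicit* if it is a single block or is foremost on its lane. The cars in $A$ and their rear neighbours are explicit.

The algorithm guesses:

- whether $\tau=0$, and which clause is violated;
- for each lane, the modes and kinds of its blocks and the mode of its foremost car, or that the lane is empty;
- for each index term of the clause, either $\mathsf{nil}$ or an explicit car whose rear neighbour, if any, is explicit. The guess must respect $p(\mathsf{nil})=\mathsf{nil}$.

Introduce real variables for $\tau$ and for the entry position and displacement at each block boundary, including the foremost cars. Introduce an integer variable $\nu\ge1$ for the length of each block.

Let $G$ and $E$ be the differences in position and displacement across a block of mode $q$. The block exists iff
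$$G\in\nu(J\cap J_q),\qquad G+E\in\nu J_q,\qquad E\in C_q,$$
and both end displacements lie in $W_q$. For a single car, $\nu=1$ and only the first displacement is constrained. The displacement of a foremost car of mode $q$ must lie in $W_q$. All these conditions are linear.

A guessed value $p(a)=b$ is checked from the lanes and the entry positions of $a$, $b$ and the lane neighbours of $b$. A value $p(a)=\mathsf{nil}$ is checked from $a$ and the outermost cars of the observed lane. All these positions are block boundaries, so the checks are linear. The negated clause is linear as well, since a final position is an entry position plus a displacement.

We obtain an existential formula of mixed linear arithmetic of polynomial size. Every solution describes a GMR state violating $\Phi_{\sf safe}$. Membership in NP follows from (F1). For hardness, represent propositional variables by atoms $i_k=\mathsf{nil}$ in $\Phi_{\sf safe}$. □

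For given rational $d,d',D$, this decides whether all entry states of Example 3, and all flows from them, are safe for any number of cars. By Lemma 5, it decides the full property for every choice of discrete steps and initial states which makes the entry condition exhaustive.

## 8 Conclusions

### 8.1 Summary of results

The table concerns exhaustive entry conditions. The first two cutoffs hold for arbitrary dynamics. The complexities are those of finding a violation in a linear family.

| Entry condition | Cutoff | Complexity |
|---|---|---|
| Guarded clauses | $n$, optimal | NP-complete for fixed $v$, otherwise $\Sigma_2^p$-complete |
| Directed sensors, finite range, bounded density | $(n-1)(\rho-1)+1$, optimal | As above for unary $\rho$; NEXPTIME-complete for binary $\rho$ |
| Unlimited range, unbounded density, or two-sided sensors | Not computable | Undecidable |
| Assumption 2(2) or 2(3) of [DHS] | Not computable | Undecidable |
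| Car following, unlimited range | Not polynomial | NP-complete |

### 8.2 Plans for further work

We do not claim that the bounds of Theorem 11 are optimal. For car-following families, we have not treated the checking of exhaustiveness, parametric gaps, or non-zero bounds on relative speed. The last two lead to products of block lengths with real unknowns. The procedures have not been implemented.
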